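\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\VI}{\mathrm{VI}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Del}{\underline{\mathrm{Rep}}_{\bk}(\GL_t)}
\newcommand{\tate}{\widehat{H}}
\DeclareMathOperator{\Hom}{Hom}
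\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\row}{row}

\title{Deligne categories for $\GL_n(\F_q)$ in describing characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a Deligne category for the finite general linear groups in $p$-adic rank, over any field of the describing characteristic $p$. It receives an exact symmetric monoidal functor from the finitely generated admissible representations of $\GL_\infty(\F_q)$. The underlying result is a periodicity theorem: a representation of $\GL_n(\F_q)$ cut out of permutation modules on tuples of vectors by fixed linear conditions has dimension $P(n,q^n)$ for large $n$, where the polynomial $P$ depends only on $n$ modulo a power of $p$.
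\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection*{Notation} Throughout, $\F=\F_q$ has characteristic $p$, we write $\GL_n=\GL_n(\F)$, and $\bk$ is a field of the same characteristic $p$. For an $\F$-vector space $V$ we identify $V^a$ with $V\otimes\F^a$. The permutation module $\bk[V^a]$ has basis $[x]$, $x\in V^a$.

\medskip

Nagpal \cite[\S1.3]{VI2} asks whether the modular representations of $\GL_n$ admit a Deligne category in $p$-adic rank, at least when $q$ is invertible in the coefficient field. He also asks for an exact symmetric monoidal functor to it from the admissible representations of $\GL_\infty$. We answer both questions in the describing characteristic. Here even $\bk[\F^n]$ has length growing with $n$, so arguments that rest on finite length are not available.

A subspace $\rho\subset\F^a\oplus\F^b$ defines a map
\[ [\rho]\colon \bk[V^a]\to\bk[V^b],\qquad [x]\mapsto\sum_{(x,y)\in V\otimes\rho}[y]. \]
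These maps span all $\GL(V)$-maps. A {\bf uniform map} between finite direct sums of modules $\bk[V^a]$ is a matrix of linear combinations of the $[\rho]$, with coefficients independent of $V$. For $V\ne0$, a composite $[\rho'][\rho]$ is either zero or the map of the composite relation, and which of these occurs does not depend on $V$. Thus uniform maps form a category, namely Knop's category \cite{Knop} at the parameter $q^n=0$.

A {\bf definable submodule} is a family of the form $f(\ker g)$, where $f$ and $g$ are uniform maps with a common source. A {\bf definable module} $M$ is a quotient of one definable submodule by another. Its {\bf arity} is the largest $a$ for which $\bk[V^a]$ is used in its description, and $M_n$ is its value at $V=\F^n$. Finitely generated $\VI$-modules are definable, and so are duals and tensor products of definable modules (see \S\ref{sec:deligne}).

Let $t\in\Z_p$. A statement holds {\bf near $t$} if, for some $s$, it holds for all large $n\equiv t\pmod{p^s}$. Let $\Del$ be the category whose objects are the definable modules, and whose morphisms are the germs near $t$ of families of linear maps $M_n\to M'_n$ with definable graph.

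\begin{theorem}\label{thm:deligne}
Let $t\in\Z_p$. We have the following:
\begin{enumerate}[\rm \indent (a)]
\item $\Del$ is a rigid abelian symmetric monoidal category with finite dimensional $\Hom$ spaces and $\End(\mathbf 1)=\bk$.
\item It is a limit as $n\to t$. A complex $M'\to M\to M''$ that is exact in $\Del$ is exact for all $n$ near $t$, and one that is not exact in $\Del$ fails to be exact for all $n$ near $t$.
\item There is an exact faithful symmetric monoidal functor from finitely generated admissible $\bk[\GL_\infty]$-modules to $\Del$. It extends to a functor from all admissible modules to the ind-completion.
\item The object $\bk[V]$ has infinite length, and $t$ can be read off from categorical dimensions.
\end{enumerate}
\end{theorem}

The substance of the theorem is the convergence in Part (b). It comes from the following result.

\begin{theorem}\label{thm:dimension}
For each $d$ there are integers $s$ and $n_0$ with the following property. For every definable module $M$ of arity $\le d$ there are polynomials $P_r\in\Q[x,y]$, indexed by $r\in\Z/p^s$ and of degree $\le d$ in $y$, such that
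\[ \dim_\bk M_n=P_r(n,q^n)\qquad\text{for } n\ge n_0,\ n\equiv r \pmod{p^s}. \]
\end{theorem}

\begin{corollary}\label{cor:intro}
We have the following:
\begin{enumerate}[\rm \indent (a)]
\item Let $A_n$ be a matrix over $\bk$ whose rows and columns are indexed by $d$-tuples of vectors in $\F^n$. Suppose its $(x,y)$ entry is a fixed function of the space of linear relations among the entries of $x$ and $y$. Then $\rank A_n$ is given by a formula as in Theorem~\ref{thm:dimension}. If $b_n$ is a vector given by a rule of the same kind, then for large $n$ the solvability of $A_nz=b_n$ depends only on $n$ modulo $p^s$.
\item If $M$ and $M'$ are definable, for instance finitely generated $\VI$-modules, then $\dim\Hom_{\GL_n}(M_n,M'_n)$ is eventually periodic with period a power of $p$.
\end{enumerate}
\end{corollary}

The numbers $s$ and $n_0$ serve for linear systems of every size, as long as the arity is bounded. The reason is a finiteness theorem. Consider the quiver with vertices $0,\dots,d$ and one arrow $a\to b$ for each subspace of $\F^a\oplus\F^b$. Let $\bM_n$ be its representation $a\mapsto\bk[(\F^n)^a]$, $\rho\mapsto[\rho]$.

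\begin{theorem}\label{thm:finite}
For fixed $d$, only finitely many isomorphism classes of indecomposable representations occur as summands of $\bM_0,\bM_1,\bM_2,\ldots$.
\end{theorem}

\begin{remark}
The category $\Del$ is the abelian category generated by the uniform maps. We do not claim that every $\GL_n$-map between definable modules comes from it. Our proof gives no explicit values for $s$ and $n_0$.
\end{remark}

\subsection{The main idea} We work in an ultraproduct of the module categories of the groups $\GL_n$. The basic modules $\omega_d(X)$ are induced from the stabilizer of a $d$-dimensional subspace, with $X$ of bounded tensor degree. In \S\ref{sec:parallel} and \S\ref{sec:tame} we show that, up to errors built from smaller $d$, every map between such modules is induced by a map of the coefficients $X$. We allow $X$ to have unbounded multiplicity. This bounds the length of $\bM_n$ over its endomorphism ring and proves Theorem~\ref{thm:finite}. Since $\bM_{n+1}=\bM_n\otimes\bM_1$, periodicity follows (\S\ref{sec:finite}). In \S\ref{sec:period} we show that the period is a power of $p$, by constructing a cohomological functor from rank $c+p^\kappa$ to rank $c$ and proving that it is exact on the modules that matter.

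\subsection{Relations to earlier work} For symmetric groups, periodicity of symmetric linear systems modulo $p$ is due to Ajtai \cite{Ajtai}, and Harman \cite{Harman} proved Deligne's conjecture that the limit category depends only on a $p$-adic integer; see also \cite{interp}. In that setting the permutation modules have bounded length. Knop's category in characteristic $0$ is studied in \cite{Knop,EH}. A different symmetric tensor category with finite dimensional $\Hom$ spaces and objects of infinite length was found by Coulembier and Sherman \cite[Proposition~A.1]{CS}. Formulas for $p$-ranks as in Corollary~\ref{cor:intro}(a) are known for particular incidence relations, beginning with Hamada's for points versus subspaces; see the survey \cite{Sin}.

Several of our tools are borrowed. The notation $\omega_d$ and the idea of filtering by $d$ come from the conjectural picture of generic representations due to Powell and Djament \cite{Powell,Djament}, although our modules are neither noetherian nor artinian. Products of operators $1-\sigma$ that isolate one subspace are from \cite[\S2]{VI2}. The d\'evissage in Theorem~\ref{thm:structure} is modelled on Ringel's \cite{Ringel}, and for length over the endomorphism ring see \cite{CB}. The functor in \S\ref{sec:period} combines derived torsion and completion \cite{GM} with restriction to a cyclic shifted subgroup \cite{Carlson}.

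We use the following results without proof, along with standard facts on Specht modules from \cite{James}.

\begin{theorem}\label{thm:known}
Over any field, we have the following:
\begin{enumerate}[\rm \indent (a)]
\item {\rm\cite{Cohen,HS}} The $\fS_\infty$-stable ideals of $\bk[z_{i,j}: i\ge1,\ 1\le j\le r]$ satisfy the ascending chain condition.
\item {\rm\cite{PS,SS}} Submodules of finitely generated $\VI$-modules are finitely generated.
\item {\rm\cite[\S8.1]{SS}} The Hilbert function of a finitely generated $\mathrm{FS}^{\mathrm{op}}$-module is eventually a finite sum $\sum_{j\ge1}f_j(n)j^n$ with polynomials $f_j$. Here $\mathrm{FS}$ is the category of nonempty finite sets and surjections.
\item {\rm\cite{Harman}} Write $\mu[n]=(n-|\mu|,\mu_1,\mu_2,\ldots)$. For fixed partitions $\mu,\nu$, the decomposition number $[S^{\mu[n]}:D^{\nu[n]}]$ of $\fS_n$ is eventually periodic in $n$, and so is bounded.
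\end{enumerate}
\end{theorem}

\section{Generic parallelepipeds in a free $\VI$-module}\label{sec:parallel}

Fix $d$, and let $\Omega\subset\F^d$ consist of one nonzero vector from each line. For $x\in V^d$, let $\row(x)$ be the smallest subspace $L\subset\F^d$ with $x\in V\otimes L$. Its dimension is the rank of $x$. The tuples of rank $d$ span the free $\VI$-module $\cI(d)\subset\bk[V^d]$.

Regard $R=\bk[V^d]$ as a group algebra. For $\lambda\in\Omega$, let $I_\lambda$ be the ideal generated by the elements $1-[v\otimes\lambda]$ with $v\in V$. Let
\[ \pi_N\colon\cI(d)\to C_N=\bigoplus_{\lambda\in\Omega}R/I_\lambda^N \]
be the natural map of $\VI$-modules, and let $Q_N$ be its image. Note that $R/I_\lambda^N\cong\bk[V^{d-1}]\otimes\bk[V]/I^N$, where $I\subset\bk[V]$ is the augmentation ideal.

Given $N$, let $\lambda_1,\dots,\lambda_m$ list each element of $\Omega$ exactly $N$ times. For $v\in V^m$ and $x\in V^d$ set
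\[ \Delta(v,x)=[x]\prod_{i=1}^m(1-[v_i\otimes\lambda_i]). \]
We call $\Delta(v,x)$ {\bf generic} if the $v_i$ are linearly independent modulo the span of the entries of $x$. Let $\cP_N\subset\cI(d)$ be spanned by the generic $\Delta(v,x)$ with $x$ of rank $d$.

\begin{proposition}\label{prop:parallel}
For each $N$ there is an $N'$ such that $\ker\pi_{N'}\subset\cP_N$ whenever $\dim V$ is large enough.
\end{proposition}

We need two lemmas. In both of them $V=\F^\infty$, with basis $e_1,e_2,\ldots$.

\begin{lemma}\label{lem:AR}
For each $N$ there is an $N'$ with $\bigcap_\lambda I_\lambda^{N'}\subset\prod_\lambda I_\lambda^N$.
\end{lemma}

\begin{proof}
The Rees algebra $\bigoplus_jI_\lambda^j$ is generated over $\bk$ by the $[e_i\otimes\mu]$, $\mu\in\F^d$, in degree $0$ and the $1-[e_i\otimes\mu]$, $\mu\in\F\lambda$, in degree $1$. Let $\fc\subset R$ be an $\fS_\infty$-stable ideal. By Theorem~\ref{thm:known}(a), the ideal $\bigoplus_j(\fc\cap I_\lambda^j)$ is generated in degrees $\le b$ for some $b$. Hence $\fc\cap I_\lambda^{N+b}\subset\fc I_\lambda^N$. Apply this to one $\lambda$ at a time, taking $\fc$ to be the product of the ideals $I_{\lambda'}^N$ already treated.
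\end{proof}

\begin{lemma}\label{lem:generic}
We have $\cI(d)\cap\prod_\lambda I_\lambda^N\subset\cP_N$.
\end{lemma}

\begin{proof}
The product ideal is spanned by all the $\Delta(v,x)$. Expand each factor by the identity
\begin{equation}\label{eq:fresh}
1-[v\otimes\lambda]=(1-[(v+w)\otimes\lambda])-[v\otimes\lambda](1-[w\otimes\lambda]),
\end{equation}
with a new independent vector $w$ for each factor. This shows that the generic $\Delta(v,x)$ already span. Let $\cP^r$ be the span of the generic $\Delta(v,x)$ with $\rank x\ge r$. It suffices to show that $\cI(d)\cap\cP^r\subset\cP^{r+1}$ for $r<d$.

In a generic $\Delta(v,x)$, the term $x+\sum_{i\in S}v_i\otimes\lambda_i$ has row space $\row(x)+\langle\lambda_i:i\in S\rangle$. So if $L=\row(x)$, all terms have rank $\ge\dim L$, and those of rank $\dim L$ add up to
\[ \Delta_L(v,x)=[x]\prod_{\lambda_i\in L}(1-[v_i\otimes\lambda_i]). \]
Let $z\in\cI(d)\cap\cP^r$, and write $z\equiv\sum_ka_k\Delta(v^k,x^k)$ modulo $\cP^{r+1}$, with each term generic and each $x^k$ of rank $r$. As $z$ has no term of rank $r$, for each $L$ of dimension $r$ we have
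\begin{equation}\label{eq:cancel}
\sum_{\row(x^k)=L}a_k\Delta_L(v^k,x^k)=0.
\end{equation}
Choose $w_1,\dots,w_m$ independent modulo all the vectors that occur. For $\lambda_i\notin\row(x^k)$, replace $v^k_i$ by $w_i$, one index at a time. Each replacement changes $\Delta(v^k,x^k)$ by a generic $\Delta$ with $i$th direction $v_i^k-w_i$ and base point $x^k+w_i\otimes\lambda_i$. That point has rank $r+1$, so the class modulo $\cP^{r+1}$ is unchanged. After the replacements, the terms with $\row(x^k)=L$ add up to the left side of \eqref{eq:cancel} times $\prod_{\lambda_i\notin L}(1-[w_i\otimes\lambda_i])$, which is zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:parallel}]
The lemmas give the inclusion for $V=\F^\infty$. The $\VI$-module $\ker\pi_{N'}$ has finitely many generators, and they lie in $\cP_N(\F^{n_1})$ for some $n_1$. The inclusion therefore holds for $\dim V\ge n_1$.
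\end{proof}

\section{Tame modules in an ultraproduct}\label{sec:tame}

Fix a sequence of vector spaces $V=\F^n$ with $n\to\infty$, and a nonprincipal ultrafilter on its index set. Put $G=\GL(V)$. In this section a module is a sequence of finite dimensional modules, and all maps and assertions are understood for almost all indices. Modules form an abelian category. An integer is {\bf constant} if it does not depend on the index.

\subsection{Small modules and thin modules}
Let $G_j$ be the stabilizer of $\langle e_1,\dots,e_j\rangle$, and set
\[ T=\bk\oplus(\bk\otimes_{\F_p}V)\oplus\Hom_{\F_p}(V,\bk). \]
A $G_j$-module is {\bf small} if it is a subquotient of $\bk[\GL_j]\otimes T^{\otimes a}\otimes\bk^b$ with $a$ constant. It is {\bf strictly small} if $b$ can be taken constant as well. For example, the polynomial functions of degree at most a constant on the $\F_p$-space $V^d$ form a strictly small $G$-module. By duality, so does $\bk[V]/I^N$.

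\begin{lemma}\label{lem:small}
A strictly small module has constant length, and its dimension is a fixed polynomial in $n$.
\end{lemma}

\begin{proof}
Restricted to $\fS_{n-j}$, it is a subquotient of a sum of a constant number of permutation modules $M^{\mu[n-j]}$ with $\mu$ constant. By Theorem~\ref{thm:known}(d), it has constant multiplicities of finitely many simple modules $D^{\nu[n-j]}$. Each of these is a constant integer combination of Specht modules $S^{\mu[n-j]}$ in the Grothendieck group, and the latter have polynomial dimension.
\end{proof}

For a small $G_j$-module $X$, the {\bf standard module} of level $j$ is
\[ \omega_j(X)=\Ind_{G_j}^GX=\bigoplus_{\dim W'=j}X_{W'}. \]
Its dual is $\omega_j(X^*)$. If $Y$ is a small $G$-module, then $\cI(j)\otimes Y=\omega_j(\bk[\GL_j]\otimes Y)$. Sorting tuples by row space, we see that $\bk[V^a]\otimes Y$ is a sum of standard modules of level $\le a$.

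Let $\cW_d$ be the smallest full subcategory that contains the standard modules of level $\le d$ and is closed under kernels, cokernels and extensions. Put $\cW_{-1}=0$. A module is {\bf tame} if it lies in some $\cW_d$. Define $\cA_d\subset\cW_d$ in the same way using strictly small modules. These categories are closed under duality. \emph{All results of this section on $\cW_d$ hold for $\cA_d$, with the same proofs, on reading ``strictly small'' for ``small''.}

Let $E\subset V$ be a subspace and $\theta$ a functional vanishing on $E$. For $v\in E$ put $u(v,\theta)=1+v\otimes\theta$, an element of the abelian subgroup $1+\Hom(V/E,E)$ of $G$. In the group algebra of this subgroup, let $I(E,\theta)$ be the ideal generated by the $1-u(v,\theta)$. It is unchanged when $\theta$ is multiplied by a nonzero scalar, and
\begin{equation}\label{eq:sum}
I(E,\theta+\theta')^{2D}\subset I(E,\theta)^D+I(E,\theta')^D.
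\end{equation}
The square of the augmentation ideal of the subgroup kills $T$. So for each small $X$ there is a constant $D$ such that
\begin{equation}\label{eq:nil}
I(E,\theta)^DX_{W'}=0\qquad\text{whenever }\theta|_{W'}=0.
\end{equation}

Now fix $d$. Put $x_0=(e_1,\dots,e_d)$, $W=\langle e_1,\dots,e_d\rangle$ and $E_0=\langle e_{d+1},\dots,e_n\rangle$. We identify a $G_d$-module $X$ with the fiber $X_W$. View $\lambda\in\F^d$ as a functional on $V$ vanishing on $E_0$, so that $u(v,\lambda)x_0=x_0+v\otimes\lambda$. Set
\[ \fb=\prod_{\lambda\in\Omega}I(E_0,\lambda). \]
The ideal $\fb^N$ is generated by the elements $\delta(v)=\prod_{i=1}^m(1-u(v_i,\lambda_i))$ with $v\in E_0^m$.

A module is {\bf thin} (or $d$-thin) if it is killed by $\fb^N$ for a constant $N$. For $d=0$ this means that it is zero. Thin modules are closed under subquotients, extensions and duals. Every subspace of dimension $<d$ is killed by some $\lambda$, so objects of $\cW_{d-1}$ are thin by \eqref{eq:nil}. On the other hand, if the $v_i$ are independent and $\xi\in X_W$, then the $W$-component of $\delta(v)\xi$ is $\xi$. Hence $\omega_d(X)$ is thin only if $X=0$.

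\subsection{Locally generated submodules}

\begin{lemma}\label{lem:cover}
For each small $G_d$-module $X$ there is a small $G$-module $Y$ and a surjection $\bk[\GL_d]\otimes Y\to X$. It induces a surjection $\cI(d)\otimes Y\to\omega_d(X)$.
\end{lemma}

\begin{proof}
Let $H$ be the stabilizer of $x_0$. It suffices to find an $H$-surjection $Y\to X$. As an $H$-module, $X$ is a quotient of a submodule $X_1$ of some $Y'=T^{\otimes a}\otimes\bk^b$. Let $Y$ consist of the polynomial maps $s\colon V^d\to Y'$ of degree at most a large constant such that $s(gx_0)\in gX_1$ for all $g\in G$. This is a small $G$-module, and evaluation at $x_0$ is an $H$-map $Y\to X_1$.

To see that it is onto, write $x=x_W+x_{E_0}$, and let $g_x\in1+\Hom(W,E_0)$ take $x_0$ to $x_0+x_{E_0}$. Given $y\in X_1$, put $s(x)=g_xy$ if $x_W=x_0$, and $s(x)=0$ otherwise. The map $x\mapsto g_xy$ has degree $\le a$, and the condition $x_W=x_0$ involves a constant number of coordinates. So $s\in Y$, and $s(x_0)=y$.
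\end{proof}

\begin{lemma}\label{lem:factor}
Suppose a submodule $M\subset\omega_d(X)$ contains $\fb^NX_W$. Then $\cI(d)\otimes Y\to\omega_d(X)/M$ factors through $Q_{N'}\otimes Y$ for a constant $N'$.
\end{lemma}

\begin{proof}
Put $A_0=1+\Hom(W,E_0)$. The kernel contains $\fb^N([x_0]\otimes Y)$, and hence $\fb^N(\bk[A_0x_0]\otimes Y)$. The group $A_0\times A_0$ acts on $\bk[A_0x_0]\otimes Y$. In its group algebra, the first copy of $I(E_0,\lambda)$ lies in the ideal generated by the diagonal copy and the second copy. A constant power $D$ of the second copy acts by zero. So the kernel contains $(\fb^{N+D}[x_0])\otimes Y$. Being $G$-stable, it contains $\cP_{N+D}\otimes Y$. Now use Proposition~\ref{prop:parallel}.
\end{proof}

An element of a sum of standard modules is {\bf supported in} $U\subset V$ if its components vanish at all $W'\not\subset U$. A submodule is {\bf locally generated} if it is generated by elements supported in one subspace of constant dimension.

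\begin{proposition}\label{prop:local}
Let $F$ be a sum of standard modules of level $<d$, and let $M\subset\omega_d(X')\oplus F$ be locally generated. Let $X\subset X'$ be the space of $W$-components of elements of $M$. Then $(\omega_d(X)\oplus F)/M\in\cW_{d-1}$. In particular, $M\in\cW_d$.
\end{proposition}

\begin{proof}
We use induction on $d$; for $d=0$ we have $M=X$. Let the generators be supported in $U$, and take $D$ as in \eqref{eq:nil} for all the summands. We claim that $\fb^NX_W\subset M$ for $N=2Dq^{\dim U}$.

The space $X$ is spanned by the $W$-components $\xi$ of elements $z\in M$ supported in translates $U'\supset W$ of $U$. By the identity \eqref{eq:fresh}, it suffices to prove $\delta(v)\xi\in M$ when the span $E$ of the $v_i$ meets $U'$ trivially. Let $\theta$ run over the functionals on $U'$ that are nonzero on $W$, each extended to $V$ so as to vanish on $E$. Put $\fc=\prod_\theta I(E,\theta)^D$. Any subspace $W'\subset U'$ of dimension $\le d$, other than $W$, is killed by some $\theta$. So $\fc$ kills all components of $z$ other than $\xi$, and $\fc\xi=\fc z\subset M$. For each $\theta$, a nonzero multiple of some $\lambda_\theta\in\Omega$ agrees with $\theta$ on $W$. By \eqref{eq:sum} and \eqref{eq:nil}, we have $I(E,\lambda_\theta)^{2D}\subset I(E,\theta)^D$ modulo the annihilator of $\xi$. Multiplying over $\theta$ gives $\delta(v)\xi\in\fc\xi$, as claimed.

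Choose $Y$ for $X$ as in Lemma~\ref{lem:cover}, and let $M_1\subset\cI(d)\otimes Y\oplus F$ be the preimage of $M$. The cover is defined fiber by fiber, so $M_1$ is locally generated. By Lemma~\ref{lem:factor}, $M_1$ contains the kernel of the map
\[ \pi\colon\cI(d)\otimes Y\oplus F\to C_{N'}\otimes Y\oplus F \]
induced by $\pi_{N'}$. Thus our quotient is $\im(\pi)/\pi(M_1)$. The target of $\pi$ is a sum of standard modules of level $<d$, and $\pi$ does not enlarge supports. By induction, $\im(\pi)$ and $\pi(M_1)$ lie in $\cW_{d-1}$.
\end{proof}

In particular, $Q_N\otimes Y\in\cW_{d-1}$ for each small $G$-module $Y$.

\begin{corollary}\label{cor:thin}
If $\omega_d(X)/K$ is thin, then $K$ contains a submodule $K'$ with $\omega_d(X)/K'\in\cW_{d-1}$. Dually, a thin submodule of $\omega_d(X)$ is contained in a submodule that belongs to $\cW_{d-1}$.
\end{corollary}

\begin{proof}
Let $K'$ be the image of $(\ker\pi_{N'})\otimes Y$. It lies in $K$ for a suitable $N'$ by Lemma~\ref{lem:factor}, and it is locally generated by Theorem~\ref{thm:known}(b). As $\omega_d(X)/K'$ is thin, the $W$-components of $K'$ fill $X$. Apply Proposition~\ref{prop:local}.
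\end{proof}

\subsection{Maps are induced by maps of coefficients}

\begin{proposition}\label{prop:maps}
Let $f\colon K\to\omega_d(X')/S$ be a map, where $K\subset\omega_d(X)$ and both $\omega_d(X)/K$ and $S$ are thin. Then there are a $G_d$-map $\sigma\colon X\to X'$ and a submodule $K_1\subset K$ such that $\omega_d(X)/K_1\in\cW_{d-1}$ and $f$ is induced by $\omega_d(\sigma)$ on $K_1$.
\end{proposition}

\begin{proof}
Let $M\subset K\oplus\omega_d(X')$ be the preimage of the graph of $f$. Take $D$ as in \eqref{eq:nil} for $X\oplus X'$, and take $N\ge2D$ such that $\fb^N$ kills $\omega_d(X)/K$ and $S$. Choose independent subspaces $E_1,E_2,E_3\subset E_0$ of dimension $m=N|\Omega|$, and let $\delta_i=\delta(v)$ for a basis $v$ of $E_i$. Put $U=W\oplus E_1\oplus E_2\oplus E_3$.

Given $\xi\in X_W$, choose $z\in M$ with first coordinate $\delta_1\xi$. We claim that $\delta_3\delta_2z$ is supported in $U$. Let $\theta$ vanish on $U$. A product of $D$ elements $1-u(v,\theta)$ with $v\in E_3$ kills $\delta_1\xi$, so it sends $z$ into $0\oplus S$. It also commutes with $\delta_2$. Therefore
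\begin{equation}\label{eq:killed}
I(E_3,\theta)^D\delta_2z=0.
\end{equation}
Group the fibers of $\omega_d(X\oplus X')$ according to the image $\overline W$ of $W'$ in $V/E_3$. The resulting summands are stable under $1+\Hom(V/E_3,E_3)$. Suppose $\overline W\not\subset U/E_3$. Then some nonzero $\lambda\in\F^d$ agrees on $\overline W$ with a functional $\theta$ that vanishes on $U$. Indeed, if $\F^d\to\overline W^{\,*}$ has a kernel, take $\theta=0$. Otherwise this map is onto, and any $\theta$ vanishing on $U$ but not on $\overline W$ will do. By \eqref{eq:sum}, \eqref{eq:nil} and \eqref{eq:killed}, the ideal $I(E_3,\lambda)^{2D}$ kills the $\overline W$-component of $\delta_2z$. This ideal contains $\delta_3$, which proves the claim.

Let $M_0\subset M$ be generated by the elements of $M$ supported in $U$, and let $X''\subset X\oplus X'$ be the space of its $W$-components. The $W$-component of $\delta_3\delta_2\delta_1\xi$ is $\xi$, so $X''$ maps onto $X$. By Proposition~\ref{prop:local}, $\omega_d(X'')/M_0\in\cW_{d-1}$. The intersection of $M_0$ with $\omega_d(X''\cap X')$ lies in $S$. Hence $\omega_d(X''\cap X')$ is thin, and so $X''\cap X'=0$. Thus $X''$ is the graph of a map $\sigma$. Take $K_1$ to be the projection of $M_0$ to $\omega_d(X)$.
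\end{proof}

\subsection{The structure of tame modules}
A {\bf core} is a module $K/S$, where $S\subset K\subset\omega_d(X)$ and both $S$ and $\omega_d(X)/K$ lie in $\cW_{d-1}$. A {\bf block} is a module with a three-step filtration whose middle layer is a core and whose outer layers lie in $\cW_{d-1}$. Cores and blocks are closed under duality. Blocks are also closed under extension, on either side, by objects of $\cW_{d-1}$.

\begin{lemma}\label{lem:block1}
A map from a block {\rm(}resp.\ core{\rm)} to an object $Z$ of $\cW_{d-1}$ has image in $\cW_{d-1}$, and its kernel is a block {\rm(}resp.\ core{\rm)}. The dual statement holds for maps out of $Z$.
\end{lemma}

\begin{proof}
Let $K_0/S$ be the kernel of a map $K/S\to Z$ from a core. Then $\omega_d(X)/K_0$ is thin, so $K_0$ contains a $K'$ as in Corollary~\ref{cor:thin}. The image is that of $K/K'\to Z$, which is a map in $\cW_{d-1}$. It follows that $\omega_d(X)/K_0\in\cW_{d-1}$, so the kernel is a core.

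For a block, go up the filtration. Each layer maps to the quotient of $Z$ by the image of the preceding ones, and this quotient lies in $\cW_{d-1}$. The images and kernels of these three maps are the layers of the image and of the kernel.
\end{proof}

\begin{lemma}\label{lem:block2}
The kernel and cokernel of a map $f\colon B\to B'$ of blocks are blocks.
\end{lemma}

\begin{proof}
Call a map good if its kernel and cokernel are blocks, and a near isomorphism if they lie in $\cW_{d-1}$. Let $g$ be a near isomorphism. Lemma~\ref{lem:block1} and the exact sequence
\[ 0\to\ker g\to\ker fg\to\ker f\to\coker g\to\coker fg\to\coker f\to0 \]
show that $f$ is good if and only if $fg$ is. Dually, the same holds for composition on the other side.

Let $Z\subset B_1\subset B$ and $Z'\subset B_1'\subset B'$ be the filtrations, and let $B_2=\ker(B_1\to B'/B_1')$. By Lemma~\ref{lem:block1}, the induced map
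\[ B_2/(B_2\cap Z)\to B_1'/(Z'+f(B_2\cap Z)) \]
is a map of cores, and it differs from $f$ by near isomorphisms. So we may assume that $f\colon K/S\to K'/S'$ is a map of cores. By Proposition~\ref{prop:maps}, the composites
\[ K_1\to K/S\xrightarrow{f}K'/S'\to\omega_d(X')/S',\qquad
K_1\to\omega_d(X)\xrightarrow{\omega_d(\sigma)}\omega_d(X')\to\omega_d(X')/S' \]
agree. The unlabelled arrows are near isomorphisms, and $\omega_d(\sigma)$ is good because $\omega_d$ is exact. Hence $f$ is good.
\end{proof}

\begin{theorem}\label{thm:structure}
Every object of $\cW_d$ has a finite filtration whose layers are cores or objects of $\cW_{d-1}$. Moreover, we have the following:
\begin{enumerate}[\rm \indent (a)]
\item If $X$ is simple and $M\subset\omega_d(X)$ is tame, then $M$ or $\omega_d(X)/M$ is thin.
\item For $M\in\cA_d$ there is a unique $P_M\in\Q[x,y]$ with $\dim M=P_M(n,q^n)$. It has degree $\le d$ in $y$.
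\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to show that modules filtered by blocks are closed under kernels and cokernels. Let $f\colon M\to M'$ be a map between two such modules. Suppose first that $M$ is a block, and let $M_1'\subset M'$ be the last proper step of the filtration. By Lemma~\ref{lem:block2}, the map $M\to M'/M_1'$ has a block $B$ as kernel and a block as cokernel. Induction applied to $B\to M_1'$ shows that $\ker f$ is a block and $\coker f$ is filtered by blocks. In general, let $M_1\subset M$ be the first step of the filtration. Apply the case just treated to $M_1\to M'$, and induction to $M/M_1\to M'/f(M_1)$.

Proof of (a). A thin core is zero, so an $e$-thin object of $\cW_e$ lies in $\cW_{e-1}$. Applying this for $e>d$ gives $M\in\cW_d$. If $M$ is not thin, the lowest nonzero core $K/S$ in its filtration embeds in $M/M_0\subset\omega_d(X)/M_0$ with $M_0$ thin. By Proposition~\ref{prop:maps}, this embedding is induced on some $K_1$ by $\omega_d(\sigma)$. Here $\sigma\neq0$, so $\sigma$ is onto. Hence $\omega_d(X)/M$ is thin.

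Proof of (b). For standard modules this follows from Lemma~\ref{lem:small}, as the number of $j$-dimensional subspaces is a polynomial of degree $j$ in $q^n$. The general case follows from the filtration, by induction on $d$. Uniqueness holds because $n\to\infty$.
\end{proof}

\section{Finiteness of indecomposables and eventual periodicity}\label{sec:finite}

A {\bf tame chain} in a tame module is a chain of submodules at each index, such that every choice of one member at each index gives a tame module. We call a tame module {\bf short} if each of its tame chains has constant cardinality.

\begin{proposition}\label{prop:short}
Every object of $\cA_d$ is short.
\end{proposition}

\begin{proof}
Tame submodules and tame quotients of short modules are short. So are extensions, because a member of a chain is determined by its intersection with a submodule and its image in the quotient. By Lemma~\ref{lem:small} and induction on $d$, it remains to treat $\omega_d(X)$ with $X$ simple and strictly small.

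Take a tame chain, and let $M$ be its middle member. By Theorem~\ref{thm:structure}(a), either $M$ or $\omega_d(X)/M$ is thin. In the first case $M$ lies in a submodule belonging to $\cA_{d-1}$, by Corollary~\ref{cor:thin}. That submodule is short, so the lower half of the chain has constant cardinality. The second case is dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
First let $\bk=\overline{\F}_p$. The length $\ell_n$ of $\bM_n$ over $\End(\bM_n)$ is the sum of the dimensions of its distinct indecomposable summands. We claim that $\ell_n$ is bounded.

The $\End(\bM_n)$-submodule generated by $z_1,\dots,z_r\in\bM_n(a)$ is the image of the map
\[ \Hom(\bM_n^r,\bM_n)\to\bM_n(a),\qquad f\mapsto f(z_1,\dots,z_r). \]
Let $\GL_n$ act on the second argument of $\Hom$. Then the source is the kernel of a $\GL_n$-map between direct sums of copies of the $\bk[V^b]$, $b\le d$. The number of copies depends on $n$, which small modules permit. So any sequence of $\End(\bM_n)$-submodules of $\bM_n(a)$ is tame. If $\ell_n$ were unbounded, composition series along a suitable sequence of $n$ would contradict Proposition~\ref{prop:short} for some $\bk[V^a]$. This proves the claim.

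Over $\overline{\F}_p$, an indecomposable defined over $\F_p$ splits into pairwise nonisomorphic summands, since its endomorphism ring modulo the radical is a finite field. Distinct indecomposables over $\F_p$ acquire no common summand. So the indecomposable summands of $\bM_n$ over $\F_p$ have dimension $\le\ell_n$. There are only finitely many representations of bounded dimension over $\F_p$. The theorem for any $\bk$ follows by extending scalars.
\end{proof}

\begin{proposition}\label{prop:periodic}
Let $M$ be a definable module of arity $\le d$. There are $m\ge1$ and polynomials $P_r\in\Q[x,y]$, $r\in\Z/m$, of degree $\le d$ in $y$, such that $\dim M_n=P_r(n,q^n)$ for large $n\equiv r\pmod m$. The functions $n\mapsto\dim M_n$, for all such $M$, span a finite dimensional space over $\Q$.
\end{proposition}

\begin{proof}
Write $\bM_n=\bigoplus_iJ_i^{\oplus m_i(n)}$, where the $J_i$ are the finitely many indecomposables that occur. We have $\bM_{n+1}=\bM_n\otimes\bM_1$, the tensor product being taken vertex by vertex and arrow by arrow. So each $J_i\otimes\bM_1$ is a sum of $J_j$'s, and the vector $(m_i(n+1))_i$ is obtained from $(m_i(n))_i$ by a fixed matrix. The description of $M$ can be evaluated on any representation of the quiver, and it respects direct sums. Hence $\dim M_n$ is a fixed linear combination of the $m_i(n)$. This proves the last assertion, and shows that $\dim M_n$ satisfies a linear recurrence.

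For $P\in\Q[x,y]$ of degree $\le d$ in $y$, let $Z_P=\{n:\dim M_n=P(n,q^n)\}$. For any nonprincipal ultrafilter on the values of $n$ we have $M\in\cA_d$, so the ultrafilter contains some $Z_P$ by Theorem~\ref{thm:structure}(b). Therefore finitely many $Z_P$ cover all large $n$. Each $Z_P$ is the zero set of a linearly recurrent sequence of rational numbers, so it is eventually periodic by the Skolem--Mahler--Lech theorem.
\end{proof}

\begin{remark}\label{rem:Q}
The $\VI$-module $Q_N$ is finitely generated, so it is definable. Moreover, $S\mapsto Q_N(\F^S)$ is a quotient of the finitely generated $\mathrm{FS}^{\mathrm{op}}$-module $S\mapsto\bk[\mathrm{Maps}(S,\F^d)]$. Comparing with Theorem~\ref{thm:known}(c), we see that for $Q_N$ all the polynomials $P_r$ coincide.
\end{remark}

\section{The period is a power of $p$}\label{sec:period}

In this section we may assume that $\bk$ is algebraically closed. We use \S\ref{sec:tame} with $n=c+p^\kappa$, where $c$ and $\kappa$ both tend to infinity. Write $V=U\oplus E$, where $U$ is spanned by the first $c$ basis vectors and $E$ by the others. Let $\Sigma=(\Z/p)^\kappa$ permute the basis of $E$ simply transitively. Put $A=1+\Hom(E,U)$, and let $\fm\subset\bk A$ be the augmentation ideal. Then $A\rtimes\Sigma\subset G$.

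Choose a basis $g_i$ of $\Sigma$ and scalars $t_i\in\bk$ linearly independent over $\F_p$. Put $\beta=\sum_it_i(g_i-1)$, so that $\beta^p=0$. For a $\Sigma$-module $M$, set
\[ \tate(M)=\ker\beta/\im\beta^{p-1}\ \oplus\ \ker\beta^{p-1}/\im\beta. \]
If $\Sigma'\subsetneq\Sigma$, the image of $\beta$ in $\bk[\Sigma/\Sigma']$ is not in the square of the radical, so this module is free over $\bk[\beta]$. Hence, for a $\Sigma$-set $S$, the space $\tate(\bk[S])$ consists of two copies of $\bk[S^\Sigma]$.

\subsection{A cohomological functor}
For a sum $F$ of standard modules, let $F_U$ be the sum of its fibers over subspaces of $U$. It is a direct summand for $A\rtimes\Sigma$. Put $\cA=\bigcup_d\cA_d$.

\begin{proposition}\label{prop:psi}
There is an additive functor $\Psi$ from $\cA$ to sequences of finite dimensional vector spaces with the following properties:
\begin{enumerate}[\rm \indent (a)]
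\item Each exact sequence $0\to M'\to M\to M''\to0$ gives a cyclic exact sequence $\Psi(M')\to\Psi(M)\to\Psi(M'')\to\Psi(M')$.
\item For sums of standard modules, $\Psi(F)=\tate(F_U)$. For $f\colon F\to F'$, the map $\Psi(f)$ is induced by the composite $F_U\to F\to F'\to F'_U$.
\end{enumerate}
\end{proposition}

We need a lemma.

\begin{lemma}\label{lem:degrees}
Write $A=A'\times A''$, and let $\fm'\subset\bk A'$ be the augmentation ideal. Suppose $D'\ge D+p(j+1)$. We have the following:
\begin{enumerate}[\rm \indent (a)]
\item The map $\Tor_j^{A''}(\bk A/\fm^{D'},\bk)\to\Tor_j^{A''}(\bk A/\fm^D,\bk)$ is zero if $j>0$.
\item The map $\Ext^j_{A'}(\bk,\bk A'/\fm'^{D'})\to\Ext^j_{A'}(\bk,\bk A'/\fm'^D)$ is zero if $A'$ has rank $\ge D'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Grade the group algebras as truncated polynomial rings. The $j$th term of the minimal resolution of $\bk$ is generated in degrees between $0$ and $pj$. In (a), the target lives in degrees $<D+pj$. In degrees $<D'$ the source agrees with $\Tor^{A''}_j(\bk A,\bk)=0$. In (b), the target lives in degrees $<D$. In these degrees the source agrees with $\Ext^j_{A'}(\bk,\bk A')$. The latter vanishes apart from the socle of $\bk A'$, which has degree $\ge D'$.
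\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:psi}]
An abelian category is a full subcategory of its abelian category of ind-objects, and is closed there under kernels, cokernels and extensions. The same holds for pro-objects; see \cite[\S8.6]{KS}.

Let $B_D\to\bk A/\fm^D$ be the bar resolution over $\bk A$. It is $\Sigma$-equivariant and functorial in $D$. For an $A\rtimes\Sigma$-module $M$, the complexes $\Hom_A(B_D,M)$, with $D$ running over the constants, form a complex $\mathrm R\Gamma(M)$ of ind-objects. For a bounded complex $C$ of ind-objects, the complexes $B_N\otimes_AC$, with $N$ running over the constants, form a complex $\mathrm L\Lambda(C)$ of pro-ind-objects. Both constructions are termwise exact, so they preserve exact triangles in the derived categories. Finally, extend $\tate$ to bounded complexes: form the double complex with maps alternately $\beta$ and $\beta^{p-1}$, and add two consecutive total cohomology groups. This is a cohomological functor on the bounded derived category.

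Say that $\Psi(M)$ is defined if $\mathrm R\Gamma(M)$ and $\mathrm L\Lambda\mathrm R\Gamma(M)$ have bounded cohomology and the pro-ind-object
\[ \Psi(M)=\tate(\mathrm L\Lambda\mathrm R\Gamma(M)) \]
is isomorphic to an ordinary sequence of finite dimensional modules. If $\Psi$ is defined on two terms of a short exact sequence, then it is defined on the third, and (a) holds. By Theorem~\ref{thm:structure}, it remains to compute $\Psi$ on a standard module $F=\omega_j(X)$.

The module $F_U$ is killed by a constant power of $\fm$. Lemma~\ref{lem:degrees}(a) with $A''=A$ shows that the natural maps $\mathrm R\Gamma(M)\to M\to\mathrm L\Lambda(M)$ are isomorphisms when $A$ acts trivially on $M$. By d\'evissage, they are isomorphisms for $M=F_U$.

We claim that $\mathrm L\Lambda\mathrm R\Gamma$ kills the complement of $F_U$. For this we may forget $\Sigma$. If $W'\not\subset U$ has stabilizer $A''$ in $A$, then $A/A''$ has rank $\ge c-j$, and a constant power of the augmentation ideal of $A''$ kills $X_{W'}$. So the complement has a filtration of constant length whose layers are direct sums of modules $\bk[A/A'']$, with $A=A'\times A''$ and $A'$ of rank $\ge c-j$. The bounds in Lemma~\ref{lem:degrees} do not depend on $A''$, so we may treat one such module. By Shapiro's lemma and Part (a) of that lemma, its $\mathrm R\Gamma$ is the ind-object $O=((\bk A'/\fm'^D)^*)_D$, placed in degree $0$. By Part (b) and the K\"unneth formula, the ind-objects $\Tor_i^A(\bk,O)$ vanish for all $i\ge0$. Since $\bk A/\fm^N$ has $N$ layers with trivial action, $\mathrm L\Lambda(O)=0$. This proves the claim, and (b) follows by additivity.
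\end{proof}

\subsection{Exactness}
For $M\in\cA$ put $h(M)=2P_M(c,q^c)$. This is additive in exact sequences, while $\dim\Psi$ is subadditive. Call $M$ {\bf tight} if $\dim\Psi(M)=h(M)$. Suppose that $\dim\Psi\le h$ on a full subcategory $\cE$ closed under kernels and cokernels. Counting dimensions in Proposition~\ref{prop:psi}(a) gives three facts.
\begin{enumerate}[\rm \indent (T1)]
\item If the middle term of a short exact sequence in $\cE$ is tight, then so are the other two, and $\Psi$ keeps the sequence exact.
\item Suppose $f\colon F\to F'$ has image $Z\in\cE$ and $\rank\Psi(f)=h(Z)$. Then $Z$ is tight, $\Psi(F)\to\Psi(Z)$ is surjective, and $\Psi(Z)\to\Psi(F')$ is injective.
\item Let $S\subset K\subset F$ with $S$, $F$ and $F/K$ tight. If $\Psi(S)\to\Psi(F)$ is injective and $\Psi(F)\to\Psi(F/K)$ is surjective, then $K/S$ is tight.
\end{enumerate}

\begin{lemma}\label{lem:tight}
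Standard modules with strictly small coefficients are tight.
\end{lemma}

\begin{proof}
We first consider $\fS_n$-modules of constant length whose factors are $D^{\nu[n]}$ with $\nu$ constant. As in Lemma~\ref{lem:small}, such a module has dimension $P(n)$ for a fixed polynomial $P$. Put $h=2P(c)$. Then (T1)--(T3) hold with $\tate$ in place of $\Psi$. We show by descending induction in the dominance order that each $D^{\mu[n]}$ is tight. By subadditivity, we may assume $\dim\tate\le h$ on the category $\cE$ of modules whose factors are labelled by partitions strictly dominating $\mu[n]$.

A $\mu[n]$-tabloid is fixed by $\Sigma$ exactly when the $p^\kappa$ moved points lie in its first row. So $\tate(M^{\mu[n]})$ is two copies of $M^{\mu[c]}$, and $M^{\mu[n]}$ is tight. By the kernel intersection theorem \cite[17.18]{James}, the Specht module $K=S^{\mu[n]}$ is the kernel of a map $\psi$ from $M^{\mu[n]}$ to a sum of permutation modules. Each component of $\psi$ moves a given number of entries from one row to the row above, in all possible ways. Thus $\tate(\psi)$ is two copies of the corresponding map for $\mu[c]$, and so $\rank\tate(\psi)=h(\im\psi)$. The same holds for the transpose of $\psi$, whose image is $K^\perp$. Both images lie in $\cE$. By (T2), (T1) and (T3), the module $D^{\mu[n]}=K/(K\cap K^\perp)$ is tight.

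By (T1), all subquotients of sums of the $M^{\mu[n]}$ are now tight. Apply this to $\fS_{n-j}$. For a strictly small $G_j$-module $X$ of dimension $P(n)$, we get $\dim\tate(X)=2P(c)$. Finally, the $\Sigma$-module $\omega_j(X)_U$ has one copy of $X$ for each $j$-dimensional subspace of $U$.
\end{proof}

\begin{proposition}\label{prop:bound}
We have $\dim\Psi\le h$ on $\cA$.
\end{proposition}

\begin{proof}
Assume the inequality on $\cE=\cA_{d-1}$. By Theorem~\ref{thm:structure}, it suffices to show that each core $K/S$, with $K\subset\omega_d(X)$, is tight. By Lemma~\ref{lem:factor}, the surjection $\cI(d)\otimes Y\to\omega_d(X)/K$ factors through some $Q_N\otimes Y\in\cE$, which is the image of
\[ f=\pi_N\otimes1\colon\cI(d)\otimes Y\to C_N\otimes Y. \]
The map on $U$-parts induced by $f$ is $\pi_N(U)\otimes1$, followed by the map induced by $\bk[U]/I^N\to\bk[V]/I^N$. The latter is split over $\Sigma$ by the projection $V\to U$. Therefore
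\[ \rank\Psi(f)=\dim Q_N(U)\cdot\dim\tate(Y)=h(Q_N\otimes Y), \]
by Remark~\ref{rem:Q} and Lemma~\ref{lem:tight}. By (T2) and (T1), the module $\omega_d(X)/K$ is tight and $\Psi(\cI(d)\otimes Y)$ maps onto $\Psi(\omega_d(X)/K)$. So $\Psi(\omega_d(X))$ maps onto it too.

Next apply Lemma~\ref{lem:factor} to the quotient $S^*$ of $\omega_d(X^*)$, and dualize. This embeds $\omega_d(X)$ in some $(\cI(d)\otimes Y)^*$, in such a way that $S$ lands in the image of the transpose of $\pi_N\otimes1$. The same rank computation applies to the transpose. By (T2) and (T1), $S$ is tight and $\Psi(S)\to\Psi(\omega_d(X))$ is injective. Now (T3) shows that $K/S$ is tight.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dimension}]
Take $m$ and $P_r$ for $M$ as in Proposition~\ref{prop:periodic}. Choose a sequence $\kappa\to\infty$ along which $p^\kappa$ is constant modulo $m$. Given $r$, choose $c\to\infty$ with $c\equiv r\pmod m$.

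The modules $\bk[V^a]$ are tight. By Proposition~\ref{prop:bound} and (T1), all subquotients in $\cA$ of their finite sums are tight, and $\Psi$ is exact on them. By Proposition~\ref{prop:psi}(b), $\Psi$ takes $\bk[V^a]$ and $[\rho]$ to two copies of the same module and map for $U$. So $\Psi(M_n)$ is two copies of $M_c$, and tightness gives
\[ P_r(c,q^c)=\dim M_c=P_{r+p^\kappa}(c,q^c). \]
Thus $P_{r+p^\kappa}=P_r$ for all $r$, and $P_r$ depends only on $r$ modulo $\gcd(m,p^\kappa)$. The dimension functions of arity $\le d$ span a finite dimensional space, so one choice of $s$ and $n_0$ works for all of them.
\end{proof}

\section{The Deligne category}\label{sec:deligne}

We first record some formal facts, which do not depend on \S\ref{sec:parallel}--\S\ref{sec:period}. Definable submodules are closed under sums and intersections, and under images and preimages along uniform maps. They are closed under orthogonal complements for the standard pairing, since $f(\ker g)^\perp=(f^{\mathsf T})^{-1}(\im g^{\mathsf T})$. They are closed under tensor products, since $L\otimes L'=(L\otimes F')\cap(F\otimes L')$ for $L\subset F$ and $L'\subset F'$. So definable modules are closed under tensor products and duals, the dual of $L/L'$ being $L'^\perp/L^\perp$.

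By M\"obius inversion, a matrix whose $(x,y)$ entry is a fixed function of $\row(x,y)$ is a uniform map. In particular, this applies to the projections onto the summands $\cI(j)$ of $\bk[V^a]$, and to all $\VI$-maps between finite sums of the projective $\VI$-modules $\bk[V^a]$. By Theorem~\ref{thm:known}(b), every $\VI$-submodule of such a sum is therefore definable. Hence finitely generated $\VI$-modules, and the graphs of maps between them, are definable.

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
For (a), apply Theorem~\ref{thm:dimension} to $\im A_n$ and to $(\im A_n+\bk b_n)/\im A_n$.

For (b), note that $\Hom_{\GL_n}(M_n,M_n')$ is the space of invariants of a definable module. Its dimension is bounded by Proposition~\ref{prop:short}, because a flag in it is a tame chain. It is dual to the coinvariants of $M_n\otimes M_n'^*$. By Theorem~\ref{thm:dimension}, it now suffices to show that the coinvariants of a definable module $L/L'$ are definable. Let $F\supset L$ be the ambient module, of arity $\le d$, and pad all tuples with zeros to length $d$.

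For $\xi\in V^*$, set
\[ w_\xi=\sum_{y\in V^{d+1}}[y]\otimes[\xi(y)]\ \in\ \bk[V^{d+1}]\otimes\bk[\F^{d+1}], \]
and let $S$ be the span of the $w_\xi$. Then $S^\perp$ is a $\VI$-submodule, so $S$ is definable. Define a uniform map $\phi$ with values in $F$ as follows. It sends $[y]\otimes[\gamma,\gamma']\otimes[v]\otimes[x]$ to $[x+v\otimes\gamma]-[x]$ if $y=(x,v)$ and $\gamma'\ne-1$, and to zero otherwise. Here $\gamma\in\F^d$ and $\gamma'\in\F$, and the padding is discarded at the end. Then $\phi(w_\xi\otimes[v]\otimes-)$ is the action of $g-1$ for $g=1+v\otimes\xi$ if $g$ is invertible, and is zero if not. These $g$ generate $\GL(V)$. So the coinvariants are $L/(L'+\phi(S\otimes\bk[V]\otimes L))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deligne}]
By the closure properties above, definable graphs are closed under linear combinations, composition, tensor products, transposition, and inversion of bijections. Kernels and cokernels of morphisms are definable. Evaluation is induced by the standard pairing, which is uniform, and coevaluation is its transpose. So $\Del$ is rigid, abelian and symmetric monoidal, and all these structures are computed at each $n$ near $t$.

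Proof of (b). By Theorem~\ref{thm:dimension}, the homology of the complex has dimension $P(n,q^n)$ near $t$, for a single polynomial $P$. If $P\ne0$, then this is nonzero for all large $n$.

Proof of (a). Let $f\in\End(\mathbf 1)$ have a graph of arity $\le d$. Take $s$ and $n_0$ for $d$. Choose $n_1\ge n_0$, congruent to $t$ modulo $p^s$, at which $f$ is defined, and let $a=f_{n_1}\in\bk$. The intersection of the graphs of $f$ and $a$ has arity $\le d$ and dimension $\le1$. By Theorem~\ref{thm:dimension}, its dimension is constant for $n\ge n_0$ in this residue class. So $f=a$, and $\End(\mathbf 1)=\bk$. By (b), $\mathbf 1$ is simple. Thus $r$ independent morphisms $\mathbf 1\to M^*\otimes M'$ give an embedding of $\mathbf 1^{\oplus r}$, and hence $r$ independent $\GL_n$-maps $M_n\to M'_n$ near $t$. So $r$ is bounded, by Corollary~\ref{cor:intro}(b).

Proof of (c). Sending a finitely generated $\VI$-module $M$ to $(M(\F^n))_n$ gives an exact symmetric monoidal functor to $\Del$. A finitely generated $\VI$-module that is not torsion is nonzero in all large degrees, so the functor kills exactly the torsion modules. It therefore induces an exact faithful functor on finitely generated generic $\VI$-modules. These are the finitely generated admissible $\bk[\GL_\infty]$-modules, by \cite[\S1.3]{VI2}. The category of admissible modules is locally noetherian, so it is the ind-completion of its finitely generated objects, and the functor extends.

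Proof of (d). The powers $I^j$ of the augmentation ideal are $\VI$-submodules of $\bk[V]$, and $I^j\ne I^{j+1}$ for large $n$. So $\bk[V]$ has infinite length. Write $q=p^e$. The definable module $\bigwedge^{p^i}(I/I^2)$ has dimension $\binom{en}{p^i}$ at $n$. By Lucas' theorem, its categorical dimension is the $i$th $p$-adic digit of $et$. These digits determine $t$.
\end{proof}

\end{document}
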